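\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\numberwithin{equation}{section}

\title{Local and Nonlocal Reductions of the $(2+1)$-Dimensional Negative AKNS System: Bounded Multi-Soliton Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $(2+1)$-dimensional systems AKNS($-n$) for all $n\geq 0$. We first give a necessary and sufficient condition for an $N$-soliton solution to be nonsingular and bounded in the whole space-time. We then decide which of the local and nonlocal reduced equations have such solutions. If the reduction contains complex conjugation, does not reverse $x$, and has the defocusing sign, every soliton solution is singular. Every other reduced equation has bounded $N$-soliton solutions for all even $N\geq 4$. They are not travelling waves and, in the nonlocal cases, they do not obey the local reduction. Their phases are linear, except for two equations with $n=0$, where we add a periodic term.
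\end{abstract}

\section{Introduction}

Let ${\cal R}$ be the recursion operator of the AKNS hierarchy \cite{AKNS} and let $u=(p,q)^T$. G\"urses and Pekcan \cite{GP1} introduced the $(2+1)$-dimensional systems
\begin{equation}\label{sys}
{\cal R}(u_t)-a{\cal R}^n(u_x)=b\,u_y,\quad n=0,1,2,\ldots,
\end{equation}
called AKNS($-n$). For $a=0$ this is the breaking soliton system \cite{CD}-\cite{Str}. Relating $q$ to a reflected copy of $p$, as proposed by Ablowitz and Musslimani \cite{AM1}, \cite{AM2}, they obtained 3 local and 27 nonlocal equations for $n=0,1,2$. They gave one- and two-soliton solutions of the systems and one-soliton solutions of the reduced equations. The cases $n=3,4$, with up to three solitons, were treated in \cite{GP2}.

Soliton formulas of arbitrary order are by now available. For the AKNS hierarchy they follow from the polynomial Darboux matrices of Neugebauer and Meinel \cite{NM}. Kakei, Ikeda, and Takasaki \cite{KIT} gave double Wronskian solutions of the $(2+1)$-dimensional nonlinear Schr\"odinger (NLS) hierarchy, with arbitrary functions in the phases. Chen, Deng, Lou, and Zhang \cite{CDLZ} showed how to impose nonlocal reductions on double Wronskians. Nonlocal breaking soliton equations were solved by Darboux transformations in \cite{ZZ} and by double Wronskians in \cite{WWZ}, \cite{XFZ}. The work of Wang, Wu, and Zhang \cite{WWZ}, which covers a whole hierarchy, is the closest to ours.

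These formulas do not tell whether a solution is finite. Under a nonlocal reduction the denominator is complex and may vanish, and the amplitude may grow exponentially. Yang \cite{Yang} found that repeated collapse is a generic feature of the solitons of nonlocal NLS equations. For the reversal of $y$, the one-soliton solution of \cite{GP1} is bounded only when it does not depend on $y$. To our knowledge, regularity of the solitons of the nonlocal reductions of (\ref{sys}) has been examined only for particular solutions of low order.

In this work we treat all $n$ and all orders $N$. Theorem \ref{crit} is a necessary and sufficient condition for an $N$-soliton solution to be bounded on $\mathbb{R}^3$. Our main result, Theorem \ref{main}, determines all reduced equations which have bounded soliton solutions, and gives for each of them solutions which depend essentially on $x$, $y$, and $t$. Among the 27 nonlocal equations of \cite{GP1}, 18 have such solutions for both signs of the nonlinearity, and the other 9 have them exactly for the focusing sign. In particular, the loss of a dimension observed in \cite{GP1} does not persist for multi-soliton solutions. The formulas of Section 4 are essentially known, and we derive them only in the form that we need. The new results are in Sections 5 and 6.

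\section{Negative AKNS System}

The recursion operator acts on $v=(v_1,v_2)^T$ by
\begin{equation}
{\cal R}v=\begin{pmatrix}\frac12 v_{1,x}-pD^{-1}(qv_1+pv_2)\\[2pt] -\frac12 v_{2,x}+qD^{-1}(qv_1+pv_2)\end{pmatrix},\qquad D^{-1}=\frac12\Big(\int_{-\infty}^x-\int_x^{\infty}\Big).
\end{equation}
The terms ${\cal R}^n(u_x)$ are the differential polynomials of the AKNS hierarchy, so the only integral term in (\ref{sys}) is $D^{-1}(pq)_t$. For example, the system AKNS(0) is
\begin{equation}
bp_y=\tfrac12p_{tx}-ap_x-pD^{-1}(pq)_t,\qquad bq_y=-\tfrac12q_{tx}-aq_x+qD^{-1}(pq)_t.
\end{equation}
Throughout the paper $a$ and $b$ are nonzero complex constants.

\section{Local and Nonlocal Reductions}

Let $F^\epsilon(x,y,t)=F(\epsilon_1x,\epsilon_2y,\epsilon_3t)$, where $\epsilon_j=\pm1$. We consider the reductions
\begin{equation}\label{red}
q=\sigma\,p^{\epsilon*},
\end{equation}
where $*$ is either complex conjugation or the identity and $\sigma\neq0$ is real. By rescaling $p$ we may take $\sigma=\pm1$.

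Put $\iota u=(q^{\epsilon*}/\sigma,\ \sigma p^{\epsilon*})^T$. Interchanging $p$ and $q$ changes the sign of ${\cal R}$, and so does reversing $x$. Hence $\iota$ maps (\ref{sys}) to itself, and (\ref{red}) is consistent, when
\begin{equation}\label{cons}
b^*=-\epsilon_1\epsilon_2\epsilon_3\,b,\qquad a^*=-\epsilon_3(-\epsilon_1)^n\,a.
\end{equation}
For $n\leq4$ these are the conditions of \cite{GP1}, \cite{GP2}. They give ten reductions for each $n$.

\medskip
\noindent{\bf (1) Complex Reductions:} Here $*$ is conjugation and all eight choices of signs occur. We denote them by C$(\epsilon_1\epsilon_2\epsilon_3)$, so the local reduction is C$(+++)$. The constant $b$ is pure imaginary if $\epsilon_1\epsilon_2\epsilon_3=1$ and real otherwise.

\medskip
\noindent{\bf (2) Real Reductions:} Here $*$ is the identity and $a,b$ are arbitrary. We have R$(---)$ for all $n$, R$(++-)$ for even $n$, and R$(+-+)$ for odd $n$.

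\section{Soliton Solutions for Negative AKNS Hierarchy}

\subsection{$N$-Soliton Solution of AKNS($-n$) System}

Let $k_1,\ldots,k_{2N}$ be distinct complex numbers and let $\varphi_j=(\varphi_{j1},\varphi_{j2})^T$ be nonzero vectors. Define
\begin{equation}\label{f}
f=\det\big(\varphi_{j1},k_j\varphi_{j1},\ldots,k_j^{N-1}\varphi_{j1},\ \varphi_{j2},k_j\varphi_{j2},\ldots,k_j^{N-1}\varphi_{j2}\big)_{j=1}^{2N},\quad \Delta=\frac{|f|}{\prod_j|\varphi_j|}.
\end{equation}
The function $\Delta$ depends continuously on the $k_j$ and on the points $[\varphi_j]$ of the compact space $\mathbb{CP}^1$. We look for a $2\times2$ matrix polynomial satisfying
\begin{equation}\label{T}
T(k)=k^NI+T_1k^{N-1}+\cdots+T_N,\qquad T(k_j)\varphi_j=0,\quad j=1,\ldots,2N.
\end{equation}

\begin{Le}\label{alg}
The polynomial $T$ exists if and only if $\Delta\neq0$. In that case it is unique and $\det T=\prod_j(k-k_j)$.
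\end{Le}

\pf Each row of $T$ solves a linear system with determinant $f$, so $T$ exists and is unique if $f\neq0$. Conversely, let $T$ exist. Then $\det T$ is monic of degree $2N$ and vanishes at all $k_j$. Hence $\ker T(k_j)$ is spanned by $\varphi_j$, and it contains the columns of $\mathrm{adj}\,T(k_j)$. Let $r(k)$ be a row of degree less than $N$ with $r(k_j)\varphi_j=0$ for all $j$. Then $r\,\mathrm{adj}\,T$ has degree less than $2N$ and $2N$ zeros. So $r=0$, which means $f\neq0$. \qed

Now take $\varphi_j=(c_j,1)^T$ and $c_j=e^{\theta_j}$, where
\begin{equation}\label{disp}
\theta_{j,x}=k_j,\qquad b\,\theta_{j,y}=\tfrac12k_j\theta_{j,t}-2^{-n}a\,k_j^{n+1}.
\end{equation}
We call the set of pairs $(k_j,c_j)$ the \emph{data}, and define $u$ by
\begin{equation}\label{pq}
T_1=\begin{pmatrix}\alpha_1&-p\\ q&\alpha_2\end{pmatrix}.
\end{equation}
We call $u$ an \emph{$N$-soliton solution}. It is \emph{straight} if all phases are linear, $\theta_j=k_jx+\tau_jy+\omega_jt+\delta_j$, and \emph{curved} otherwise. For $N=1$ we get $p=(k_1-k_2)c_1/(1-c_1/c_2)$. After renaming the parameters this is the one-soliton solution of \cite{GP1}.

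By the Laplace expansion, $f$ is a linear combination of all products of $N$ distinct $c_j$, with nonzero coefficients. Along a generic ray of the complex $x$-plane a single term dominates. Hence for fixed $(y,t)$ the function $f$ does not vanish identically in $x$. Cramer's rule gives $\alpha_1=-f_x/f$, and the formula for $\det T$ gives $\alpha_1+\alpha_2=-\sum_jk_j$.

\begin{pro}\label{sol}
Where $f\neq0$, the function $u$ solves (\ref{sys}) with
\begin{equation}\label{hir}
pq=-(\ln f)_{xx},\qquad D^{-1}(pq)_t=-(\ln f)_{xt}.
\end{equation}
\end{pro}

\pf For a list $\lambda=(\lambda_j)$ independent of $x$, put $d_\lambda=\sum_j\lambda_j\,\partial/\partial\theta_j$, and write $k\lambda$ for the list $(k_j\lambda_j)$. Differentiating (\ref{T}) gives $(d_\lambda T)(k_j)\varphi_j=-\lambda_jT(k_j)(c_j,0)^T$. So the polynomial $k\,d_\lambda T-d_{k\lambda}T-(d_\lambda T_1)T$ annihilates every $\varphi_j$ at $k=k_j$. Its degree is less than $N$, hence
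\begin{equation}\label{key}
d_{k\lambda}T=k\,d_\lambda T-(d_\lambda T_1)\,T.
\end{equation}
Let $\sigma_3=\mathrm{diag}(1,-1)$. If all $\lambda_j=1$, then $d_\lambda T=\frac12[\sigma_3,T]$ and $d_{k\lambda}=\partial_x$, so
\begin{equation}\label{Tx}
T_x=\frac k2[\sigma_3,T]+\begin{pmatrix}0&p\\ q&0\end{pmatrix}T.
\end{equation}
The coefficient of $k^{N-1}$ in (\ref{Tx}) yields
\[
\alpha_{1,x}=pq,\qquad (T_2)_{12}=-p_x-p\alpha_2,\qquad (T_2)_{21}=-q_x+q\alpha_1,
\]
where $T_2=0$ if $N=1$. Inserting these in the coefficient of $k^{N-1}$ in (\ref{key}) we obtain
\[
d_{k\lambda}p=(d_\lambda p)_x-2p\,d_\lambda\alpha_1,\qquad d_{k\lambda}q=-(d_\lambda q)_x+2q\,d_\lambda\alpha_1.
\]
This is $d_{k\lambda}u=2{\cal R}(d_\lambda u)$, with $D^{-1}d_\lambda(pq)=d_\lambda\alpha_1$. Therefore ${\cal R}^n(u_x)=2^{-n}d_{k^{n+1}}u$, and (\ref{disp}) gives (\ref{sys}). \qed

\noindent\textbf{Remark.} The choice of antiderivative in (\ref{hir}) is that of the Hirota method. Suppose that $f$ has no real zeros and that exactly $N$ of the $k_j$ have positive real part. This holds for all solutions constructed in Section 6. Then a single term of $f$ dominates at each end of the $x$-axis, and $d_\lambda\alpha_1\to0$ there. So the antiderivatives in the proof agree with $D^{-1}$ of Section 2. In particular $2^{-n}d_{k^{n+1}}u$ is the usual differential polynomial when $u$ decays in $x$, and by analyticity in the $k_j$ this remains true for all data.

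\subsection{Constraints Given by the Reductions}

We define the \emph{mirror image} of a pair $(k,c)$ by
\begin{equation}\label{mir}
\tilde k=-\epsilon_1k^*,\qquad \tilde c=\frac1{\epsilon_1\sigma\,c^{\epsilon*}}.
\end{equation}
Under (\ref{cons}) this operation preserves (\ref{disp}).

\begin{pro}\label{uni}
For fixed $(y,t)$, the function $u(\cdot,y,t)$ determines the data and is not identically zero. For any real $\sigma\neq0$, the relation (\ref{red}) holds if and only if the data are invariant under (\ref{mir}).
\end{pro}

\pf Let $T$ and $\hat T$ give the same $u$. By (\ref{Tx}),
\[
T^{-1}\hat T=e^{kx\sigma_3/2}G(k)e^{-kx\sigma_3/2}
\]
with $G$ independent of $x$. The left side is rational in $k$ for every $x$, so $G$ is diagonal and rational. No column of $T$ or $\hat T$ vanishes at any $k$, because the kernels are spanned by the vectors $(c_j,1)^T$ with $c_j\neq0$. So the diagonal entries of $G$ have neither zeros nor poles, and $G=I$. Finally, $T$ determines the data through its determinant and its kernels. Taking $\hat T=I$ shows that $u\not\equiv0$.

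Let $J=\left(\begin{smallmatrix}0&1\\ \epsilon_1\sigma&0\end{smallmatrix}\right)$. The polynomial $(-\epsilon_1)^NJ\,T^{\epsilon*}(-\epsilon_1k)J^{-1}$, where $*$ acts on the coefficients, satisfies (\ref{T}) for the mirror data. By (\ref{pq}) it gives $\iota u$. The second claim now follows from the first. \qed

\section{Bounded Soliton Solutions}

\subsection{A Necessary and Sufficient Condition}

\begin{thm}\label{crit}
For an $N$-soliton solution the following are equivalent.
\begin{itemize}
\item[(i)] $p$ and $q$ are bounded.
\item[(ii)] $f$ has no zeros in $\mathbb{R}^3$ and the coefficients of $T$ are bounded.
\item[(iii)] There is $\Delta_0>0$ such that $|f|\geq\Delta_0\prod_j(1+|c_j|^2)^{1/2}$ on $\mathbb{R}^3$, that is, $\Delta\geq\Delta_0$.
\end{itemize}
\end{thm}

\pf Cramer's rule shows that (iii) implies (ii), and (ii) clearly implies (i). Suppose that (ii) holds and $\Delta\to0$ along a sequence of points. Along a subsequence both $T$ and the $[\varphi_j]$ converge. In the limit (\ref{T}) holds with $\Delta=0$, contrary to Lemma \ref{alg}. So (ii) implies (iii).

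Now let $|p|,|q|\leq K$. By (\ref{hir}) a zero of $f$ would give a double pole of $pq$ in $x$, so $f$ has no zeros. Fix $(y,t)$. By (\ref{Tx}) the ratio $r=T_{21}/T_{11}$ satisfies
\begin{equation}\label{ric}
r_x=-kr+q-pr^2.
\end{equation}
Let $\re k>3K$. On the circle $|r|=\frac12$ we have $\frac12(|r|^2)_x\leq-\frac34K+\frac12K+\frac18K<0$, so the disc $|r|\leq\frac12$ is invariant for increasing $x$. Two solutions of (\ref{ric}) which lie in this disc on $[x-\ell,x]$ differ at $x$ by at most $e^{-(\re k-K)\ell}$. Hence the solutions which vanish at $-\ell$ converge, as $\ell\to\infty$, to a solution $r_0$. It is analytic in $k$ and $|r_0|\leq\frac12$.

Fix $x$. The rational function $r$ tends to zero as $k\to\infty$, uniformly on each interval $[x-\ell,x]$. So $r-r_0$ is bounded and analytic in a right half-plane, and for every $\ell$ it is $O(e^{-k\ell})$ as $k\to+\infty$. By the Phragm\'en--Lindel\"of principle it vanishes. Thus $|T_{21}|\leq\frac12|T_{11}|$ for $\re k>3K$. The same argument for decreasing $x$ gives $|T_{12}|\leq\frac12|T_{22}|$. Therefore
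\[
|T_{11}T_{22}|\leq\tfrac43|\det T|=\tfrac43\textstyle\prod_j|k-k_j|,\qquad \re k>3K.
\]
Evaluating at $2N+1$ fixed points, we see that the coefficients of the monic polynomial $T_{11}T_{22}$ are bounded on $\mathbb{R}^3$. Then so are its roots, and so are the coefficients of its monic factors $T_{11}$ and $T_{22}$. The two inequalities above bound $T_{21}$ and $T_{12}$. Hence (i) implies (ii). \qed

By (iii), boundedness persists under uniformly small changes of the phases.

\subsection{Fronts}

A \emph{front} is a pair of real linear functions
\[
X=x+\nu_2y+\nu_3t,\qquad \phi=\kappa_2y+\kappa_3t.
\]
Every linear phase with $\re k\neq0$ can be written uniquely as $\theta=kX+i\phi+\delta$. It satisfies (\ref{disp}) if and only if $k$ is a root of
\begin{equation}\label{P}
P(k)=\nu_3k^2+(i\kappa_3-2b\nu_2)k-2ib\kappa_2-2^{1-n}a\,k^{n+1}.
\end{equation}

\begin{cor}\label{pair}
Let a straight soliton solution with all $\re k_j\neq0$ be bounded, and let $(X_j,\phi_j)$ be the front of $\theta_j$. For every $X$, exactly half of the indices with $X_j=X$ have $\re k_j>0$. If there are only two such indices, then their $\phi_j$ also coincide.
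\end{cor}

\pf Along a generic ray each $c_j$ tends to $0$ or to $\infty$. Unless exactly $N$ of them tend to $\infty$, we have $\Delta\to0$. Comparing rays on the two sides of the plane $X=0$ gives the first claim.

Let only the indices $1,2$ have $X_j=X$. Go to infinity in a generic direction within a plane $X=X_0$. Then $N-1$ of the other $c_j$ tend to $\infty$, and
\[
\Delta=|A_1c_1+A_2c_2|/(|\varphi_1||\varphi_2|)+o(1),
\]
where $A_1,A_2\neq0$ do not depend on $X_0$. Choose $X_0$ so that $|A_1c_1|=|A_2c_2|$. If $\phi_1\neq\phi_2$, the argument of $c_1/c_2$ rotates, and $\Delta\to0$ along a sequence. \qed

This tells us how to look for bounded solutions: we must take roots of (\ref{P}) in pairs, on opposite sides of the imaginary axis. The mirror image of $Ce^{kX+i\phi}$ is
\begin{equation}\label{mirf}
(\epsilon_1\sigma C^*)^{-1}e^{\tilde k\tilde X+i\tilde\phi},\qquad \tilde X=\epsilon_1X^\epsilon,\qquad \tilde\phi=\pm\phi^\epsilon,
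\end{equation}
with the plus sign for complex reductions and the minus sign for real ones. So in general a front must be accompanied by its mirror front, and we have to control their crossing.

\subsection{Superposition}

\begin{Le}\label{glue}
Let ${\cal S}$ be the data of a bounded soliton solution, let $k_0$ differ from all its $k_j$, and let $M\geq1$. There is $\varepsilon>0$ with the following property. Suppose that the polynomial $T'$ of $M$-soliton data ${\cal S}'$ exists on $\mathbb{R}^3$, and that all coefficients of $T'(k)-(k-k_0)^MI$ are smaller than $\varepsilon$ there. Then ${\cal S}\cup{\cal S}'$ gives a bounded solution.
\end{Le}

\pf For small $\varepsilon$ the zeros of $\det T'$ are close to $k_0$, so they differ from the $k_j$ of ${\cal S}$. At these $k_j$ the matrix $T'(k_j)$ is invertible and moves points of $\mathbb{CP}^1$ by $O(\varepsilon)$. By Theorem \ref{crit} and uniform continuity, $\Delta$ is bounded below for the vectors $T'(k_j)\varphi_j$. Their polynomial $T''$ therefore has bounded coefficients. The product $T''T'$ satisfies (\ref{T}) for ${\cal S}\cup{\cal S}'$, and we apply Lemma \ref{alg} and Theorem \ref{crit}. \qed

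\section{Soliton Solutions of Reduced Equations}

We call a solution \emph{genuinely $(2+1)$-dimensional} if there is no real vector ${\bf v}\neq0$ and no complex constant $\chi$ with $\partial_{\bf v}p=\chi p$ and $\partial_{\bf v}q=-\chi q$. This excludes all travelling waves, with or without an exponential factor. By Proposition \ref{uni}, a soliton solution satisfies these two equations exactly when
\begin{equation}\label{dir}
\partial_{\bf v}\theta_j=\chi\quad\text{for all }j.
\end{equation}
Thus a straight one-soliton solution is never genuinely $(2+1)$-dimensional. We call a solution \emph{genuinely nonlocal} if $q\neq\sigma'\bar p$ for every real constant $\sigma'$.

\begin{thm}\label{main}
Let $n\geq0$ and $ab\neq0$. Consider any reduction (\ref{red}) satisfying (\ref{cons}), with $\sigma=\pm1$.
\begin{itemize}
\item[(a)] If the reduction is complex, $\epsilon_1=1$, and $\sigma=1$, then every soliton solution of the reduced equation, straight or curved, is singular at some point of the line $y=t=0$.
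\item[(b)] In every other case, and for every even $N\geq4$, the reduced equation has an $N$-soliton solution which is smooth and bounded on $\mathbb{R}^3$ and genuinely $(2+1)$-dimensional. If the reduction is nonlocal, the solution is genuinely nonlocal.
\item[(c)] The solution in (b) can be taken straight, except possibly when $n=0$, $b$ is real, and the reduction is either C$(-++)$ with $\sigma=-1$ or R$(++-)$.
\end{itemize}
\end{thm}

We prove part (a) in Section 6.1. The proof of (b) and (c) has three steps:
\begin{itemize}
\item Find model configurations of one or two fronts for which $\Delta$ is bounded below.
\item For each reduction, approximate a model by exact mirror invariant data of arbitrarily small amplitude, and superpose these by Lemma \ref{glue}.
\item Use the remaining parameters to make the solution genuinely $(2+1)$-dimensional and genuinely nonlocal.
\end{itemize}

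\subsection{Equations with Only Singular Solitons}

In case (a) we have $(\ln f)_{xx}=-|p|^2$ on the line $y=t=0$. Suppose that $f$ has no zero on this line. Then $\ln|f|$ is concave. If $\kappa$ is the slope of any of its tangents, the exponential sum $e^{-\kappa x}f$ is bounded on $\mathbb{R}$. So all exponents of $f$ have real part $\kappa$. Hence all tangents have the same slope, and $p=q=0$ on the line. This contradicts Proposition \ref{uni}. Therefore $f$ has a zero, and $pq$ has a double pole there.

\subsection{Model Configurations}

A model consists of numbers $s_j$, which play the role of the $k_j$, and functions
\[
z_j=\pm e^{s_j\xi_1+i\psi_1}\ \ (j=1,2),\qquad z_j=\pm e^{s_j\xi_2+i\psi_2}\ \ (j=3,4)
\]
of real variables, which play the role of the $c_j$. Put $\xi_\pm=\xi_1\pm\xi_2$ and $\psi=\psi_1-\psi_2$. We use the constants
\[
\gamma=1+i,\qquad \mu=\tfrac{24}{25},\qquad \eta=\tfrac7{25},\qquad g=1+i\eta,\qquad m=e^{i\vartheta},
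\]
where $m$ is neither real nor pure imaginary. Note that $\mu^2+\eta^2=1$.

\begin{center}
\begin{tabular}{c|l|c|l}
Model & $s_j$ & signs & condition\\ \hline
I & $s_1,\ -s_1$, with $\re s_1>0$ & $+-$ & none\\
II & $\gamma,\ -\bar\gamma,\ \bar\gamma,\ -\gamma$ & $+-+-$ & none\\
III & $\gamma,\ -\gamma,\ \bar\gamma,\ -\bar\gamma$ & $++--$ & $\psi=0$ or $\xi_-=2$\\
IV & $\mu+g,\ \mu-g,\ -\mu-\bar g,\ -\mu+\bar g$ & $++--$ & $\mu\psi=\eta\xi_-$\\
V & $m+1,\ m-1,\ -m-1,\ -m+1$ & $+-+-$ & none
\end{tabular}
\end{center}

Model II is the usual two-soliton configuration of the focusing NLS equation.

\begin{Le}\label{models}
For each model, $\Delta$ has a positive lower bound on the set where the condition holds. The same is true, with a uniform bound, if the $s_j$ are replaced by any sufficiently close numbers $s_j'$.
\end{Le}

\pf In Model I we have $|f|=2|\cosh s_1\xi_1|$. It has no real zeros and grows like $|\varphi_1||\varphi_2|$.

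For $N=2$, with $s_{jl}=s_j-s_l$, formula (\ref{f}) reads
\[
f=s_{12}s_{34}(z_1z_2+z_3z_4)-s_{13}s_{24}(z_1z_3+z_2z_4)+s_{14}s_{23}(z_1z_4+z_2z_3).
\]
In Models II--V this is a nonzero constant times $(z_1z_2z_3z_4)^{1/2}F$, where
\begin{align*}
F_{\rm II}&=\cosh\xi_++2\cosh\xi_--\cos(\xi_++\psi),\\
F_{\rm III}&=\cosh\gamma\xi_1\,\cosh\bar\gamma\xi_2+\cos\psi,\\
F_{\rm IV}&=\cosh(\xi_++i\eta\xi_-)+\eta^2\cosh(\xi_-+i\eta\xi_+)+(1+\eta^2)\cosh(\mu\xi_++i\psi),\\
F_{\rm V}&=m^2\cosh\xi_++(m^2-1)\cosh\xi_--\cosh(m\xi_++i\psi).
\end{align*}
In each case $\prod_j|\varphi_j|$ is comparable to $|z_1z_2z_3z_4|^{1/2}E$, where $E=e^{|\xi_1|+|\xi_2|}=e^{\max|\xi_\pm|}$. So we must bound $|F|/E$ from below. For Model II this is clear.

\medskip
\noindent{\bf Model III.} We have $|\cosh\gamma\xi|^2=\frac12(\cosh2\xi+\cos2\xi)\geq1$, with equality only at $\xi=0$. So $F$ can vanish only where $\xi_1=\xi_2=0$ and $\cos\psi=-1$, and each of the two conditions excludes this. For large $E$ the first term of $F$ dominates and is comparable to $E$. Compactness gives the bound.

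\medskip
\noindent{\bf Model IV.} Here $\psi=\eta\xi_-/\mu$. Changing the sign of $\xi_+$ or of $\xi_-$ conjugates $F$, so we may take $\xi_\pm\geq0$. The function $2F$ is a sum of six terms $Ae^{v+i\eta w}$ with
\[
(v,w)=\pm(\xi_+,\xi_-),\qquad \pm(\xi_-,\xi_+),\qquad \pm(\mu\xi_+,\xi_-/\mu),
\]
and $A=1,\ \eta^2,\ 1+\eta^2$ respectively. Let $(v_0,w_0)$ be $(\xi_+,\xi_-)$ if $\xi_+\geq\xi_-$, and $(\xi_-,\xi_+)$ otherwise. Then $e^{v_0}=E$, and all six terms satisfy
\[
|w-w_0|\leq(v_0-v)/\mu.
\]
This is immediate for the first four terms. For the last two, $|w-w_0|$ equals $(1\mp\mu)\xi_-/\mu$ in the first case and $(\xi_-\mp\mu\xi_+)/\mu$ in the second.

Divide $2F$ by $e^{v_0+i\eta w_0}$. A term can have negative real part only if $\eta|w-w_0|>\pi/2$, and then $v_0-v>\pi\mu/(2\eta)>5$. Hence
\[
2|F|/E\geq\eta^2-4(1+\eta^2)e^{-5}>0.04.
\]

\noindent{\bf Model V.} The ratio $m^2/(m^2-1)$ has real part $\frac12$, so the sum of the first two terms of $F$ is comparable to $E$ in modulus. The last term is $o(E)$, since $|\cos\vartheta|<1$. It remains to show that $F\neq0$.

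If $\xi_+=0$, then $\im F=\sin2\vartheta\,(1+\cosh\xi_-)\neq0$. Let $\xi_+\neq0$. Since $\bar m(m^2-1)=2i\sin\vartheta$,
\[
\re(\bar mF)=\cos\vartheta\cosh\xi_+-\re[\bar m\cosh(m\xi_++i\psi)].
\]
By the Cauchy--Schwarz inequality the last term has modulus at most
\[
\big(\cos^2\vartheta+\sinh^2(\xi_+\cos\vartheta)\big)^{1/2}<|\cos\vartheta|\cosh\xi_+.
\]
So $F\neq0$ in this case too.

\medskip
Finally, let $\re s\neq0$ and $s'\to s$. Then $e^{s'\xi+i\psi}\to e^{s\xi+i\psi}$ in $\mathbb{CP}^1$, uniformly in real $\xi$ and $\psi$. The last claim follows from the uniform continuity of $\Delta$. \qed

\subsection{Construction of Bounded Solutions}

By a \emph{block} we mean mirror invariant data satisfying (\ref{disp}) such that $k_j=k_0+\rho s_j'$ and the $c_j$ take their values in a model with parameters $s_j'$ as in Lemma \ref{models}. Here $\rho>0$ and $k_0$ is pure imaginary or zero.

The polynomial of a block of order $M$ is $\rho^MT^0((k-k_0)/\rho)$, where $T^0$ is the polynomial of the model. The coefficients of $T^0$ are bounded independently of $\rho$. So the polynomial of the block is $(k-k_0)^MI+O(\rho)$, uniformly on $\mathbb{R}^3$.

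Suppose that blocks exist for arbitrarily small $\rho$. Then Lemma \ref{glue} allows us to add them one after another, each with a much smaller $\rho$ than the previous one. By Propositions \ref{sol} and \ref{uni} we obtain bounded solutions of the reduced equation for every even $N$. It remains to find the blocks. Except in case (7) below we take $k_0=0$.

In cases (1)--(5) there are real numbers $\nu_2^0,\kappa_2^0,\kappa_3^0$ such that
\begin{equation}\label{adm}
(s-s_1)(s-s_2)=s^2+(i\kappa_3^0-2b\nu_2^0)s-2ib\kappa_2^0.
\end{equation}
We then use the front
\begin{equation}\label{front}
X=x+L(\rho\nu_2^0y+t),\qquad \phi=L(\rho^2\kappa_2^0y+\rho\kappa_3^0t),
\end{equation}
for which
\[
P(\rho s)=L\rho^2(s-s_1)(s-s_2)-2^{1-n}a(\rho s)^{n+1}.
\]
For fixed $\rho$ and $L\to\infty$, this polynomial has simple roots $s_1'\to s_1$ and $s_2'\to s_2$. We take $L$ large and put $k_j=\rho s_j'$ and $c_j=\pm e^{k_jX+i\phi}$ for $j=1,2$, with the signs of the model. In cases (2)--(7) we add the two mirror images (\ref{mirf}). Unless stated otherwise, the model variables are
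\[
\xi_1=\rho X,\qquad \xi_2=\rho\tilde X,\qquad \psi_1=\phi,\qquad \psi_2=\tilde\phi.
\]
Where the model places no condition on $\psi$, a common sign of the mirror images is absorbed in $\psi_2$.

\medskip
\noindent{\bf (1) C$(+++)$ with $\sigma=-1$, R$(+-+)$, and R$(---)$:} Use Model I with $s_1^2\in ib\mathbb{R}$, taking $s_1=1$ if $b$ is pure imaginary. Then $\nu_2^0=\kappa_3^0=0$ and $\kappa_2^0\neq0$, and the front is its own mirror image. So $k\mapsto\tilde k$ permutes the roots of $P$. It interchanges $k_1$ and $k_2$ for the first two reductions and fixes them for the third. Multiply $c_1$ and $c_2$ by a constant $C$ with $C^2=-\sigma$. By (\ref{mirf}) the data are then invariant.

\medskip
\noindent{\bf (2) C$(--+)$, C$(-+-)$, and R$(++-)$ with $b$ pure imaginary:} Use Model II. Here $s_1+s_2=2i$ and $s_1s_2=-2$, so (\ref{adm}) holds. The mirror images of $s_1,s_2$ are $s_3,s_4$ in some order, and they again carry opposite signs.

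\medskip
\noindent{\bf (3) C$(++-)$ with $\sigma=-1$, C$(-++)$ with $\sigma=1$, and C$(---)$:} Here $b$ is real. Use Model III, for which $\nu_2^0=\kappa_3^0=0$ and $\kappa_2^0=1/b$. For the first two reductions $\epsilon_1\sigma=-1$ and $\tilde\phi=\phi$, so $\psi=0$. For C$(---)$ we have $\tilde X=X$, and we take $c_j=e^{s_j'(\rho X+1)+i\phi}$ for $j=1,2$. Then $\xi_1=\rho X+1$ and $\xi_2=\rho X-1$, so $\xi_-=2$.

\medskip
\noindent{\bf (4) C$(+-+)$ with $\sigma=-1$:} Here $b$ is real. Use Model IV. We have $s_1+s_2=2\mu$ and $s_1s_2=-2i\eta$, so $\nu_2^0=\mu/b$, $\kappa_2^0=\eta/b$, and $\kappa_3^0=0$. Then
\[
\xi_-=2L\rho^2\mu y/b,\qquad \psi=2L\rho^2\eta y/b,
\]
and the condition $\mu\psi=\eta\xi_-$ holds.

\medskip
\noindent{\bf (5) R$(++-)$ with $b$ neither real nor pure imaginary:} Use Model V with $m=b/|b|$. Then $s_1+s_2=2m$ and $s_1s_2=2im\sin\vartheta$, so (\ref{adm}) holds.

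\medskip
\noindent{\bf (6) C$(-++)$ with $\sigma=-1$, and R$(++-)$ with $b$ real, for $n\geq1$:} Use Model II as in (2), but with a different front. Modulo $(k-\rho s_1)(k-\rho s_2)=k^2-2i\rho k-2\rho^2$, the first three terms of (\ref{P}) equal
\[
(i\kappa_3-2b\nu_2+2i\rho\nu_3)\,k+(2\rho^2\nu_3-2ib\kappa_2).
\]
Since $b$ is real, this can be any complex polynomial of degree at most one. So there is a front for which $\rho s_1$ and $\rho s_2$ are roots of $P$.

We shall also need that $P\not\equiv0$. For $n\geq2$ this follows from $a\neq0$. For $n=1$ only C$(-++)$ occurs. There $a$ is pure imaginary, so the coefficient $\nu_3-a$ of $k^2$ is nonzero.

\medskip
\noindent{\bf (7) C$(+--)$ with $\sigma=-1$:} Here $b$ is pure imaginary and $\bar a=(-1)^na$. Take $k_0=i\beta$ with any real $\beta\neq0$. Then $ak_0^{n+1}$ is pure imaginary, so the formulas
\[
\nu_3=\frac{2^{-n}ak_0^{n+1}}{i\rho^2},\qquad \nu_2=\frac{i\beta\nu_3}{2b},\qquad \phi=-\beta(X-x)
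\]
define a real front. Its polynomial is $P=\nu_3(k-k_0)^2-2^{1-n}ak^{n+1}$. For $k=k_0+\rho s$ the equation $P=0$ becomes
\[
s^2=2i(1+\rho s/k_0)^{n+1}.
\]
It has roots $s_{1,2}'\to\pm\gamma$ as $\rho\to0$. The functions $c_j=e^{k_jX+i\phi}=e^{s_j'\rho X+i\beta x}$ have the mirror images $-e^{-\bar s_j'\rho\tilde X+i\beta x}$. This is Model III with $\psi_1=\psi_2=\beta x$.

\medskip
These cases cover all equations in Theorem \ref{main}(b) except the two named in (c).

\subsection{Dimension and Nonlocality}

\noindent{\bf (1) The solutions are genuinely $(2+1)$-dimensional.} Each front carries two distinct $k_j$. So (\ref{dir}) forces $X({\bf v})=0$ and $i\phi({\bf v})=\chi$ for every front. As $N\geq4$, there are at least two blocks, which we label by the superscripts $(1)$ and $(2)$. We choose them so that three linear functions which must vanish on ${\bf v}$ are independent.

In cases (1) and (3) we take $X^{(1)}$, $X^{(2)}$, and $\phi^{(1)}-\phi^{(2)}$. They are independent if the two blocks have different values of $L$ and of $L\rho^2$.

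In cases (2), (5), and (6) we take the same three functions. Here the model has no condition and the roots of $P$ depend continuously on the front. So we may move the second front slightly and make them independent.

In cases (4) and (7) we take $X^{(1)}$, $\tilde X^{(1)}$, and $X^{(2)}$. They are independent if the two blocks have different $L$, respectively different $\beta$. Hence ${\bf v}=0$ in all cases.

\medskip
\noindent{\bf (2) The solutions can be made genuinely nonlocal.} Suppose that $q=\sigma'\bar p$. Then $\sigma'\neq0$, and Proposition \ref{uni} gives an index $l$ with
\begin{equation}\label{loc}
k_l=-\bar k_1,\qquad c_l\,\bar c_1=1/\sigma'\in\mathbb{R}.
\end{equation}

For the nonlocal complex reductions with $\epsilon_1=1$ we must have $c_l=\tilde c_1$. Then $|c_l\bar c_1|=e^{(X-\tilde X)\re k_1}$ is not constant, so (\ref{loc}) fails.

For the other nonlocal reductions except R$(---)$ we have $\tilde k_1\neq k_1$. If (\ref{loc}) holds, multiply $c_1$ by $e^{i\varepsilon}$ and change its mirror image accordingly. For small $\varepsilon\neq0$ the solution remains bounded. The product $c_l\bar c_1$ is multiplied by $e^{-i\varepsilon}$ or $e^{-2i\varepsilon}$, so (\ref{loc}) fails.

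For R$(---)$ there are three possibilities.
\begin{itemize}
\item[i.] $\re b\neq0$. Then $s_1$ is not real, so $-\bar k_1$ does not belong to the first block. It does not belong to the later blocks either, since they are much closer to $0$.
\item[ii.] $\re b=0$ and $\bar a\neq-(-1)^na$. Then $\theta_1$ and $-\bar\theta_1$ cannot both satisfy (\ref{disp}), so (\ref{loc}) fails.
\item[iii.] $\re b=0$ and $\bar a=-(-1)^na$. Then there is a front with $P\equiv0$ if $n\leq1$, and one with $P=-2^{1-n}a(k^{n+1}-i^{n+1})$ if $n\geq2$. In both cases $P$ has the root $i$ and a root $k_1$ with $\re k_1>0$. The pair
\[
c_1=Ce^{k_1X+i\phi},\qquad c_2=-Ce^{iX+i\phi},\qquad C^2=-\sigma,
\]
is mirror invariant. It gives a bounded kink, because $|f|=|1+e^{(k_1-i)X}|$. We start from this solution and add $N-1$ small blocks of case (1). Then $-\bar k_1$ is not among the $k_j$.
\end{itemize}

\subsection{The Two Remaining Equations}

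Let $n=0$, let $b$ be real, and let the reduction be C$(-++)$ with $\sigma=-1$ or R$(++-)$. The front
\[
X=x+\nu_2y,\qquad \phi=\kappa_3t,\qquad i\kappa_3-2b\nu_2=2a,
\]
has $P\equiv0$. It is its own mirror image, because for C$(-++)$ the constant $a$ is pure imaginary and $\nu_2=0$. So $c_{1,2}=\pm Ce^{\pm\rho X+i\phi}$, with $C^2=-\sigma$, is a block of Model I. Superposing $N$ such blocks we obtain a bounded solution with real $k_j$. Now replace each $\theta_j$ by
\begin{equation}
\theta_j+i\varepsilon\sin\Big(t+\frac{k_jy}{2b}\Big).
\end{equation}
This preserves (\ref{disp}) and the mirror invariance. For small real $\varepsilon\neq0$ it also preserves boundedness, by Theorem \ref{crit}.

Write ${\bf v}=(v_x,v_y,v_t)$. Condition (\ref{dir}) requires $v_t+k_jv_y/(2b)=0$ for all $j$. So $v_y=v_t=0$, and then $v_x=0$. Moreover $k_2=-\bar k_1$ and $c_2\bar c_1$ is not constant, so (\ref{loc}) fails. This completes the proof of Theorem \ref{main}. \qed

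\noindent\textbf{Remark.} Apart from the kink in Section 6.4, these solutions consist of $N$ line solitons. By Cramer's rule each term in the numerator of $p$ contains $N+1$ of the $c_j$, hence both members of some pair on a common front. Each term in the numerator of $q$ omits both members of some pair. By Theorem \ref{crit}(iii), $p$ and $q$ decay exponentially away from the $N$ planes $X=0$.

\subsection{Examples}

The following two-soliton solutions coincide exactly with the models. They are single blocks, so they are still travelling waves in one direction, but they depend on the reversed variable.

\medskip
\noindent{\bf (1)} Let $n=0$ and let $a,b$ be real. Model III gives the solution
\begin{equation}
p=e^{iy/b}\,\frac{\gamma\sinh\gamma X_+-\bar\gamma\sinh\bar\gamma X_-}{1+\cosh\gamma X_+\cosh\bar\gamma X_-},\qquad X_\pm=x-\frac aby\pm t,\quad \gamma=1+i,
\end{equation}
of the reverse time equation
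\[
bp_y=\tfrac12p_{tx}-ap_x+p\,D^{-1}\big(p\,\bar p(x,y,-t)\big)_t.
\]
It is smooth and bounded on $\mathbb{R}^3$ and describes two crossing line solitons.

\medskip
\noindent{\bf (2)} Let $n=1$, let $a,b$ be real, and let $q=-\bar p(x,-y,t)$. This is one of the equations for which the one-soliton solution of \cite{GP1} is bounded only if it is independent of $y$. Take
\[
X=x+(1+a)t+24y/b,\qquad \phi=175y/b.
\]
Then $P=k^2-48k-350i$. The functions
\[
c_1=e^{(49+7i)X+i\phi},\qquad c_2=e^{-(1+7i)X+i\phi},
\]
together with $c_3=-1/\bar c_1(x,-y,t)$ and $c_4=-1/\bar c_2(x,-y,t)$, form Model IV with $\rho=25$. They give a bounded two-soliton solution whose fronts $x+(1+a)t\pm24y/b=0$ cross in the plane $y=0$.

\section{Conclusion}

In this work we characterized the bounded $N$-soliton solutions of the $(2+1)$-dimensional AKNS($-n$) systems for all $n$ and $N$. We then determined which local and nonlocal reduced equations have such solutions. The only obstruction is the defocusing sign in a complex reduction which does not reverse $x$. All other reduced equations have bounded solutions with arbitrarily many solitons. These solutions are genuinely $(2+1)$-dimensional and, for the nonlocal equations, genuinely nonlocal.

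For two equations with $n=0$ and real $b$ we used curved solitons, and we do not know whether straight ones with the same properties exist. We also did not determine the smallest possible $N$ for each reduction, and we did not consider solutions with coinciding $k_j$.

\end{document}
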